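\documentclass[prl, twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\Eq{Eq.~\eqref}
\def\Eqs{Eqs.~\eqref}

\begin{document}

\title{Time evolution of two-qubit entanglement forced by the energy spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a closed two-qubit system with energies $E_1\ge\dots\ge E_4$ and $\zeta=E_1+E_4-E_2-E_3\ne0$ turns some product state into a maximally entangled state in a time shorter than $2\pi/|\zeta|$, whatever its eigenvectors are. The condition on the spectrum is sharp. The time is optimal within a factor of two, and we refine it to an asymptotically exact bound when $\zeta$ is small compared with the qubit frequencies. For every Hamiltonian, the largest entangling angle ever reached is fixed, within a factor of two, by the least entangling change of basis that decouples the qubits. The proofs start from the general solution of the 10-dimensional entanglement equation, which also gives its minimal dimension and an exact periodicity criterion. We extend the spectral condition to quadratic entanglement invariants in any dimension, and apply the results to Josephson junction qubits and exchange Hamiltonians.
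\end{abstract}

\maketitle

Quantum information processing consumes entanglement, and a device has to produce it through its own dynamics. Laws that describe the evolution of entanglement directly are therefore useful. For noise acting on one party, Konrad {\it et al.}~\cite{Konrad} found such a law for two qubits, and it was extended to higher dimensions and more parties~\cite{Tiersch,Gour}. For closed two-qubit systems, Zhang~\cite{Zhang11} showed that the concurrence is the modulus of one component of a 10-dimensional linear differential equation (see also Ref.~\cite{FiO}). That work solved the equation and discussed periodicity for two families of Hamiltonians. It left the origin of the number 10 unexplained, and it named as its goal the analysis of a system's capability to produce entanglement.

This capability is well understood when fast local controls are available. D\"ur {\it et al.}~\cite{Dur} found the optimal entangling rate, which depends only on the coupling terms, and Yu {\it et al.}~\cite{Yu} found how many uses of a gate are needed. It is also known how to test whether a given gate is a perfect entangler, that is, whether it maps some product state to a maximally entangled state~\cite{Makhlin,Kraus,Zhang03}. Without controls, the local terms matter and may suppress entanglement at all times. Existing work treats particular Hamiltonians~\cite{Calderon,Cafaro}, the entangling power as a function of the eigenphases~\cite{Low}, or upper limits on the speed of entanglement~\cite{Saleem}.

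Here we ask for a guarantee in the other direction: when must an uncontrolled system reach maximal entanglement, and how long can this take? The answer is familiar if the eigenstates are the computational basis states. The static $ZZ$ shift $\zeta$ then produces a controlled-$Z$ gate at time $\pi/|\zeta|$. We have not found a guarantee in the literature that covers arbitrary eigenstates.

We will show that every Hamiltonian with a given spectrum generates a perfect entangler if and only if $\zeta\ne0$. No choice of eigenstates delays this beyond twice the controlled-$Z$ time. We then estimate the capability of all the remaining Hamiltonians, and carry the spectral condition over to any dimension.

We begin with some notation. Up to a constant, a two-qubit Hamiltonian is
\begin{equation}
\label{eq:H}
H=\frac12\sum_{\mu}\left(a_\mu\sigma_\mu^1+b_\mu\sigma_\mu^2\right)
+\frac12\sum_{\mu,\nu}J_{\mu\nu}\sigma_\mu^1\sigma_\nu^2 ,
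\end{equation}
where $\mu,\nu\in\{x,y,z\}$ and all coefficients are real. We call $H$ local if $J=0$. As in Ref.~\cite{Zhang11}, the state is $\psi(t)=U(t)\psi(0)$ with $U(t)=e^{iHt}$; the sign of the exponent does not affect the results. The concurrence~\cite{Wootters} is $C=|\Ent\psi|$, where $\Ent\psi=\psi^T\sigma_y^1\sigma_y^2\psi$. It is $0$ exactly for product states and $1$ exactly for maximally entangled states. Unless stated otherwise, we use the magic basis~\cite{Hill,Makhlin}. There $\Ent\psi=\psi^T\psi$, and $H$ is local exactly when $H^T=-H$.

Let $v_j$ be orthonormal eigenvectors of $H$, with energies $E_1\ge\dots\ge E_4$ that sum to zero. Define
\begin{equation}
\label{eq:omega}
\omega_1=E_1+E_4,\quad \omega_2=E_1+E_3,\quad \omega_3=E_1+E_2 .
\end{equation}
Then $\zeta=2\omega_1$ and $|\omega_1|\le\omega_2\le\omega_3$. Physically, $\omega_2$ and $\omega_3$ are the mean transition frequencies of the two dressed qubits. Inverting \Eq{eq:omega},
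\begin{equation}
\label{eq:E}
\begin{aligned}
2E_1&=\omega_1+\omega_2+\omega_3,& 2E_2&=-\omega_1-\omega_2+\omega_3,\\
2E_3&=-\omega_1+\omega_2-\omega_3,& 2E_4&=\omega_1-\omega_2-\omega_3 .
\end{aligned}
\end{equation}
The matrix $S_{jk}=v_j^Tv_k$ is symmetric and unitary. Hence $p_{jk}=|S_{jk}|^2$ is symmetric and doubly stochastic.

First we solve the entanglement equation; this step is elementary. The variables of Ref.~\cite{Zhang11} are quadratic forms $\psi^TP\psi$, and differentiation acts on them by $P\mapsto i(H^TP+PH)$. This map preserves the symmetric $4\times4$ matrices, which explains the dimension $10$. For $\psi(0)=\sum_j\psi_jv_j$,
\begin{equation}
\label{eq:sol}
\Ent\psi(t)=\sum_{j,k}\psi_j\psi_kS_{jk}\,e^{i(E_j+E_k)t}.
\end{equation}
Let $\Omega=\{E_j+E_k: S_{jk}\ne0\}$. The amplitude of each frequency in $\Omega$ is a nonzero polynomial in the $\psi_j$, so all of them occur for a generic state. The smallest linear system with constant coefficients that contains $\Ent\psi$ for all initial states thus has dimension exactly $|\Omega|$. This is $10$ for generic $H$.

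The concurrence is periodic if and only if the frequencies with nonzero amplitude in \Eq{eq:sol} have commensurate differences. Sufficiency is clear. Conversely, suppose that $C$ has period $\tau$ and some difference is not a rational multiple of $2\pi/\tau$. Then some $\mathbb Q$-linear function $\ell$ vanishes at $2\pi/\tau$ and is not constant on the frequencies. Order the frequencies $\lambda$ lexicographically by $(\ell(\lambda),\lambda)$. The difference between the last and the first occurs only once in $C^2$, so it cannot cancel. Since $\ell$ does not vanish on it, this contradicts the periodicity.

To treat all initial states at once, we use Makhlin's matrix $m(U)=U^TU$~\cite{Makhlin}. It is symmetric and unitary, so it has a real orthonormal eigenbasis, with eigenvalues $e^{i\theta_j}$. If $\xi_j$ are the squared coordinates of $\psi$ in this basis, then
\[
\Ent\psi=\sum_j\xi_j,\quad \Ent U\psi=\sum_j\xi_je^{i\theta_j},\quad \sum_j|\xi_j|=1 .
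\]
Define the entangling angle $\Phi(U)$ as half the length of the shortest arc containing these eigenvalues, truncated at $\pi/2$. It is known~\cite{Kraus,Zhang03} that
\begin{equation}
\label{eq:sin}
\max_{\Ent\psi=0}C(U\psi)=\sin\Phi(U).
\end{equation}
Indeed, if $\Phi<\pi/2$, the eigenvalues lie in a disk of radius $\sin\Phi$, and $\xi_j=\pm1/2$ at the two ends of the arc attains the resulting bound. If $\Phi=\pi/2$, some convex combination $\sum_jq_je^{i\theta_j}$ vanishes, and we take $\xi_j=q_je^{-i\theta_j}$. Also $\Phi(U^\dag)=\Phi(U)$, because $m(U^\dag)$ is the complex conjugate of $Um(U)U^\dag$.

Write $m(t)$ and $\Phi(t)$ for $m(U(t))$ and $\Phi(U(t))$. The function $\Phi(t)$ is continuous and even. Let $T$ be the first positive time at which $\Phi(t)=\pi/2$, with $T=\infty$ if there is none. Thus $T$ is the shortest time in which a product state becomes maximally entangled.

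Follow the eigenphases of $m(t)$ continuously from $\theta_j(0)=0$. Their sum stays zero because $\det m(t)=1$. If two of them differ by $\pi$, then $\Phi=\pi/2$. Therefore, for $|t|<T$,
\begin{equation}
\label{eq:arc}
\sum_j\theta_j=0,\qquad \max_j\theta_j-\min_j\theta_j=2\Phi(t)<\pi .
\end{equation}
For distinct indices $j,k,l,n$ we have $\theta_j+\theta_k=(\theta_j-\theta_l+\theta_k-\theta_n)/2$. Both $|\theta_j+\theta_k|$ and $|\theta_j-\theta_k|$ are then less than $\pi$, and
\[
\cos\theta_j+\cos\theta_k
=2\cos\frac{\theta_j+\theta_k}2\cos\frac{\theta_j-\theta_k}2>0 .
\]
So any two eigenvalues of the Hermitian part of $m(t)$ have a positive sum. By Ky Fan's minimum principle, the same holds for any two of its diagonal entries in an orthonormal basis.

We choose the energy basis. Expanding $\bar v_j=\sum_k\bar S_{jk}v_k$ gives
\begin{align}
F_j(t)&:=\re\, v_j^\dag m(t)v_j=\re\,(U\bar v_j)^T(Uv_j)\nonumber\\
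&\phantom{:}=\sum_kp_{jk}\cos(E_j+E_k)t .
\label{eq:F}
\end{align}
These are the frequencies of \Eq{eq:sol}, but now with nonnegative weights. We have shown that
\begin{equation}
\label{eq:pos}
F_j(t)+F_k(t)>0\qquad(j\ne k,\ 0\le t<T).
\end{equation}

Now let $\zeta\ne0$, put $\omega=|\omega_1|$, and take the highest and the lowest level. Up to sign, the frequencies in $F_1+F_4$ are $\omega_1$, $\omega_2$, $\omega_3$, $2E_1$, and $2E_4$. By \Eq{eq:E}, $|2E_1|$ and $|2E_4|$ are at least $\omega_3$. All these frequencies thus have modulus at least $\omega$. We test them against a kernel due to Logan~\cite{Logan}:
\[
\int_0^{\pi/\omega}\sin\omega t\,\cos\lambda t\,dt
=\frac{\omega\,[1+\cos(\pi\lambda/\omega)]}{\omega^2-\lambda^2}\le0
\]
for $|\lambda|>\omega$, and the integral is zero for $|\lambda|=\omega$. It follows that $\int_0^{\pi/\omega}(F_1+F_4)\sin\omega t\,dt\le0$. If $T\ge\pi/\omega$, this contradicts \Eq{eq:pos}. Hence every two-qubit Hamiltonian with $\zeta\ne0$ satisfies
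\begin{equation}
\label{eq:main}
T<\frac{2\pi}{|E_1+E_4-E_2-E_3|}.
\end{equation}
This is our main result. It holds for all eigenvectors and needs no genericity or nonresonance assumption. The optimal initial state is $(e+ie')/\sqrt2$, where $e$ and $e'$ are real unit eigenvectors of $m(T)$ with opposite eigenvalues.

The condition $\zeta\ne0$ can be read off from the coefficients in \Eq{eq:H}. Since $\tr H=0$, we have $3\omega_1\omega_2\omega_3=\tr H^3$ and $\sum_l\omega_l^2=\tr H^2$. Evaluating the Pauli traces gives
\begin{equation}
\label{eq:Gamma}
\Gamma:=\omega_1\omega_2\omega_3=a^TJb-\det J .
\end{equation}
Thus $\zeta\ne0$ exactly when $\Gamma\ne0$. Using $2\omega_2\omega_3\le\tr H^2$ in \Eq{eq:main}, we get
\begin{equation}
\label{eq:coef}
T<\frac{\pi}{2}\,
\frac{|a|^2+|b|^2+\sum_{\mu,\nu}J_{\mu\nu}^2}{|a^TJb-\det J|}.
\end{equation}

The bound improves when $|\zeta|\ll\omega_2$, as is usual for detuned qubits. Let $c_l=\cos\omega_lt$ and $s_l=\sin\omega_lt$. Sum \Eq{eq:F} over $j$, and expand $\cos2E_jt$ with \Eq{eq:E}. The row sums of $p$ give $p_{11}+p_{44}-p_{22}-p_{33}=2(p_{23}-p_{14})$ and two similar identities. The result is
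\begin{align*}
\sum_jF_j={}&c_1c_2c_3\sum_jp_{jj}\\
&+2c_1\left[p_{14}(1+s_2s_3)+p_{23}(1-s_2s_3)\right]\\
&+2c_2\left[p_{13}(1+s_1s_3)+p_{24}(1-s_1s_3)\right]\\
&+2c_3\left[p_{12}(1+s_1s_2)+p_{34}(1-s_1s_2)\right].
\end{align*}
Every bracket is nonnegative, whereas the left side is positive for $0\le t<T$. For $t>0$ we conclude that
\begin{equation}
\label{eq:lonely}
c_1\le0,\ c_2\le0,\ c_3\le0\quad\Longrightarrow\quad T\le t .
\end{equation}
The hypothesis says that three runners with angular speeds $\omega_l$ are all at least a quarter lap from their start. This is precisely the threshold of the lonely runner theorem for three speeds~\cite{Betke,Cusick}.

Only a simple estimate of the waiting time is needed. Put $t_0=\pi/|\zeta|$ and $L=\pi/\omega_2+2\pi/\omega_3$. We have $c_1\le0$ on $[t_0,3t_0]$. The set where $c_2\le0$ consists of closed intervals of length $\pi/\omega_2\ge\pi/\omega_3$, separated by gaps of length $\pi/\omega_2$. Hence $[t_0,t_0+L]$ contains a closed interval of length $\pi/\omega_3$ on which $c_2\le0$, and that interval contains a point where $c_3\le0$. If $L\le2t_0$, \Eq{eq:lonely} gives $T\le t_0+L$. If $L>2t_0$, the same bound follows from \Eq{eq:main}.

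To see that these results are sharp, take in the computational basis
\[
H=|0\rangle\langle0|\otimes H_0+|1\rangle\langle1|\otimes H_1 .
\]
Let $H_0$ have energies $E_1,E_2$, let $H_1$ have energies $E_3,E_4$, and let their Bloch axes make an angle $\gamma$. The state $(\alpha|0\rangle+\beta|1\rangle)\otimes\chi$ acquires the concurrence $2|\alpha\beta|(1-|\chi^\dag R\chi|^2)^{1/2}$, where $R=e^{-iH_0t}e^{iH_1t}$. For a $2\times2$ unitary, the minimum of $|\chi^\dag R\chi|$ is $|\tr R|/2$. With $q=\cos^2(\gamma/2)$, this gives
\begin{equation}
\label{eq:block}
\cos\Phi(t)=\left|q\cos\omega_1t+(1-q)\cos\omega_2t\right| .
\end{equation}
For $q=1$ we obtain $T=t_0$ if $\zeta\ne0$, and no entanglement at all if $\zeta=0$. The condition $\zeta\ne0$ is therefore necessary for any guarantee based on the spectrum.

Let $T_{\max}$ be the supremum of $T$ over all Hamiltonians with a given spectrum and $\zeta\neq0$. We have proved
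\begin{equation}
\label{eq:Tmax}
\frac{\pi}{|\zeta|}\le T_{\max}\le
\min\left\{\frac{2\pi}{|\zeta|},\
\frac{\pi}{|\zeta|}+\frac{\pi}{\omega_2}+\frac{2\pi}{\omega_3}\right\}.
\end{equation}
In particular, $|\zeta|T_{\max}\to\pi$ as $\zeta/\omega_2\to0$. Moreover, $T_{\max}=t_0$ if and only if $\cos\omega_2t_0\le0$ and $\cos\omega_3t_0\le0$. Sufficiency is \Eq{eq:lonely}. If $\cos\omega_2t_0>0$, then \Eq{eq:block} with $q$ slightly below $1$ has no zero on $[0,t_0]$. Exchanging $E_2$ and $E_3$ in the construction handles $\omega_3$.

Next we turn to the Hamiltonians with $\zeta=0$. They are unitarily equivalent to local ones, and their capability depends on the eigenvectors. For any $H$, define
\[
\Phi_*=\sup_t\Phi(t),\qquad
D=\inf\{\Phi(W):W^\dag HW\text{ is local}\},
\]
where $W$ is unitary and $D=\pi/2$ if no such $W$ exists. The supremum of the concurrence generated from product states is $\sin\Phi_*$. The angle $D$ measures the least entangling exact decoupling of the qubits. We will prove
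\begin{equation}
\label{eq:dress}
D\le\Phi_*\le 2D .
\end{equation}

For a unitary $X$, let $r(X)\in[0,\pi]$ be the largest modulus of a principal eigenphase. It is the largest angle $\arccos\re\,v^\dag Xv$ over unit vectors $v$, so $r(XY)\le r(X)+r(Y)$. Now $m(U_1U_2)$ is similar to $m(U_1)U_2U_2^T$, and $U_2U_2^T$ is similar to $m(U_2)$. Centering the two arcs by phase factors, we find $\Phi(U_1U_2)\le\Phi(U_1)+\Phi(U_2)$. If $W^\dag HW$ is local, then $U(t)=Wk(t)W^\dag$ with $\Phi(k(t))=0$. This proves the upper bound.

For the lower bound we may assume $\Phi_*<\pi/2$. We use the convexity of balls of radius less than $\pi/2$ in the unitary group, which also underlies Miglioli's fixed point theorems~\cite{Miglioli}. Here the phases must be allowed to vary, so we give a direct proof. The closure $G$ of $\{U(t)\}$ is a torus, and it acts on symmetric unitaries by $X\mapsto g^TXg$. For a symmetric unitary $X$ and a continuous $\beta:G\to\mathbb R$, call the pair $(X,\beta)$ admissible if
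\[
r\left(e^{-i\beta(g)}g^TXg\right)\le\Phi_*\quad\text{for all }g\in G .
\]
By \Eq{eq:arc} and continuity, the eigenphases of $g^Tg$ lie in an interval of length at most $2\Phi_*$ that contains $0$. So $X=I$ is admissible, with $\beta(g)$ the mean of the largest and the smallest eigenphase.

Take an admissible pair and $h\in G$. Put $Y=h^TXh$ and
\[
\beta'(g)=\frac{\beta(hg)+\beta(g)}2,\qquad
\gamma(g)=\frac{\beta(hg)-\beta(g)}2 .
\]
The average of the admissibility matrices at $g$ and $hg$ is
\[
Z=\tfrac12e^{-i\beta'(g)}g^T\left(e^{i\gamma(g)}X+e^{-i\gamma(g)}Y\right)g .
\]
It is a contraction whose Hermitian part is at least $\cos\Phi_*>0$, so it is invertible. Write its polar decomposition as $Z=V|Z|$. If $Vv=e^{i\theta}v$ with $\|v\|=1$, then $v^\dag Zv=e^{i\theta}v^\dag|Z|v$ and $0<v^\dag|Z|v\le1$. Hence $\cos\theta\ge\cos\Phi_*$, that is, $r(V)\le\Phi_*$.

With the spectral decomposition $X^\dag Y=\sum_je^{2i\alpha_j}\Pi_j$, the unitary polar factor of $e^{i\gamma}X+e^{-i\gamma}Y$ is
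\[
X\sum_je^{i\alpha_j}\,\mathrm{sgn}\left[\cos(\gamma-\alpha_j)\right]\Pi_j .
\]
No cosine vanishes and $G$ is connected, so this factor does not depend on $g$. The function $\gamma$ has zero Haar average and must vanish somewhere. The factor therefore equals the polar factor $X'$ of $X+Y$. It is symmetric, by transposition and the uniqueness of the polar decomposition. Since $V=e^{-i\beta'(g)}g^TX'g$, the pair $(X',\beta')$ is admissible.

If $X$ is fixed by a subgroup containing $h^2$, then $X+Y$, and with it $X'$, is fixed by that subgroup and by $h$. The elements of $G$ whose order is a power of two are dense. They are exhausted by a chain of finite subgroups that starts from $\{I\}$ and adjoins one such $h$ at each step. Repeat the construction along this chain, and take a limit point $X_\infty$. It is fixed by all of $G$, and its spectrum lies in an arc of length at most $2\Phi_*$. Let $B$ be a symmetric unitary square root of $X_\infty$. The relation $g^TB^2g=B^2$ says that $BgB^\dag$ is orthogonal, so $BHB^\dag$ is local. Finally $\Phi(B^\dag)=\Phi(B)\le\Phi_*$, which completes the proof of \Eq{eq:dress}.

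The spectral condition is not special to dimension four. Consider an $N$-level system with the invariant $C=|\psi^TQ\psi|$, where $Q$ is a symmetric unitary~\cite{Uhlmann}. Examples are the square root of the $n$-tangle of an even number of qubits~\cite{Wong}, and the concurrences of two fermions in four modes or two bosons in two modes~\cite{Eckert}. A change of basis makes $Q=I$. The derivations of \Eqs{eq:sol}, \eqref{eq:sin}, \eqref{eq:arc}, and~\eqref{eq:dress} then apply unchanged. Here ``product state'' is read as $C=0$, and ``local'' as $H^T=-H$. For traceless $H$ with $E_1\ge\dots\ge E_N$, put
\[
\delta=\max_k|E_k+E_{N+1-k}| .
\]
If $\delta=0$, some Hamiltonian with this spectrum is antisymmetric and conserves $C$. If $\delta>0$, we will show that
\begin{equation}
\label{eq:N}
T\le\frac{\pi N^2}{\delta},\qquad
1-C_\tau^2\le\exp\left(2\pi-\frac{4\delta\tau}{\pi}\right).
\end{equation}
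Here $C_\tau=\max_{0\le t\le\tau}\sin\Phi(t)$ is the largest value generated from $C=0$ by time $\tau$. The second bound does not depend on the dimension.

Since $\Phi$ is even, we may replace $H$ by $-H$ and assume $E_k+E_{N+1-k}=\delta$ for some $k$. By counting dimensions, there is a unit vector $w$ in the span of $v_1,\dots,v_k$ such that $\bar w$ is in the span of $v_1,\dots,v_{N+1-k}$. Define
\[
f(z)=(e^{iHz}\bar w)^T(e^{iHz}w),\qquad z=x+iy .
\]
This is an exponential sum with $M\le k(N+1-k)$ frequencies, all at least $\delta$. It obeys $|f(z)|\le e^{-\delta y}$ for $y\ge0$. On the real axis $f(x)=w^\dag m(x)w$ is a convex combination of the $e^{i\theta_j}$. By \Eq{eq:arc}, for $|x|<T$ it has a continuous argument with
\begin{equation}
\label{eq:fbound}
|\arg f(x)|<\pi,\qquad |f(x)|\ge\cos\Phi(x)>0 .
\end{equation}
Take $0<\tau<T$ such that $f$ has no zeros on the lines $x=\pm\tau$. This excludes only countably many $\tau$. We work in the half-strip $|x|<\tau$, $y>0$. For large $y$ the lowest frequency $\lambda_0\ge\delta$ dominates, so $f$ has no zeros there and $f'/f\to i\lambda_0$.

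For the first bound we follow P\'olya's count of the zeros of exponential sums~\cite{Polya}. Around the boundary, the total change of $\arg f$ is nonnegative. The bottom contributes less than $2\pi$, and the top contributes $-2\tau\lambda_0$ in the limit. On a vertical side, choose a phase $\phi$ such that $\im(e^{i\phi}f)$ is not identically zero. This real exponential sum in $y$ has at most $M-1$ zeros, so the side contributes at most $M\pi$. Therefore $\tau\delta\le(M+1)\pi\le\pi N^2$, and we let $\tau$ increase to $T$.

For the second bound we use a weighted argument principle, as in Ref.~\cite{Selberg}. Let $f_0=e^{-i\delta z}f$, $u=\ln|f_0|\le0$, and $\kappa=\pi/(2\tau)$. Integrate $e^{i\kappa z}f_0'/f_0$ around the half-strip. The imaginary part of the integral is $2\pi\sum_n\re\,e^{i\kappa z_n}\ge0$, where the $z_n$ are the zeros inside. Integrating the terms in $u$ by parts, the corner terms cancel, and
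\begin{align*}
0\le{}&\int_{-\tau}^{\tau}\left[(\arg f)'-\delta-\kappa u\right]\cos\kappa x\,dx\\
&+\kappa\int_0^\infty\left[u(\tau+iy)+u(-\tau+iy)\right]e^{-\kappa y}\,dy .
\end{align*}
The last integral is nonpositive. By \Eq{eq:fbound} and one more integration by parts, the term with $\arg f$ is at most $2\pi$. On the bottom side $u\ge\frac12\ln(1-C_\tau^2)$, and $\int_{-\tau}^\tau\cos\kappa x\,dx=2/\kappa$. We obtain
\[
0\le2\pi-2\delta/\kappa-\ln(1-C_\tau^2),
\]
which is the second bound in \Eq{eq:N}. It extends to the excluded $\tau$ by continuity, and it is trivial for $\tau\ge T$.

The restriction to quadratic invariants matters. For two $d$-level systems, let $H$ be the projector onto a maximally entangled state. Its spectrum is not that of noninteracting parties. Yet every product state keeps an overlap of at least $1-2/d$ with its initial value. For $d\ge5$ this exceeds $1/\sqrt d$, so no product state becomes maximally entangled.

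We now return to two qubits and to the physical systems considered in Ref.~\cite{Zhang11}, allowing general local fields. First take Josephson charge qubits with capacitive coupling~\cite{Pashkin},
\[
H=\frac12\sum_{j=1}^2\left(\epsilon_j\sigma_z^j+\Delta_j\sigma_x^j\right)
+\frac K2\sigma_z^1\sigma_z^2 .
\]
Here $\Gamma=K\epsilon_1\epsilon_2$. Once both qubits are biased and $K\neq0$, a maximally entangled state is reached within the time in \Eq{eq:coef}, for any tunneling amplitudes.

For inductive coupling~\cite{MSS} the interaction is $K\sigma_y^1\sigma_y^2/2$, and $\Gamma=0$ at every bias. Local rotations about $y$ turn the fields into $(B_1\sigma_z^1+B_2\sigma_z^2)/2$ with $B_j\ge0$. In the computational basis, $H$ and $Q=\sigma_y^1\sigma_y^2$ then split into two parity blocks, and $m(t)$ is similar to $QU^TQU$. Multiplying the $2\times2$ blocks gives the eigenphases $\pm\theta_+$ and $\pm\theta_-$, where
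\[
\sin\frac{\theta_\pm}2=\sin\varphi_\pm\left|\sin\frac{\nu_\pm t}2\right| ,
\]
with $\nu_\pm^2=(B_1\pm B_2)^2+K^2$ and $\sin\varphi_\pm=|K|/\nu_\pm$. Since $\varphi_+\le\varphi_-$, we find $\Phi_*=\min\{2\varphi_-,\pi/2\}$. For $K\ne0$, maximal entanglement is reached exactly when $|K|\ge|B_1-B_2|$. The rotation $W$ that diagonalizes each block through the angle $\varphi_\pm$ makes $H$ local, and it has $\Phi(W)=\varphi_-$. Hence $D=\varphi_-$ when $\varphi_-\le\pi/4$, and the factor $2$ in \Eq{eq:dress} cannot be lowered.

Second, take an exchange Hamiltonian $J=\diag\{J_x,J_y,J_z\}$ with arbitrary Zeeman fields. Then
\[
\Gamma=J_xa_xb_x+J_ya_yb_y+J_za_zb_z-J_xJ_yJ_z .
\]
For isotropic exchange of strength $K\ne0$, this is $K(a\cdot b-K^2)$. Static fields of any strength and direction thus cannot prevent maximal entanglement unless they satisfy $a\cdot b=K^2$.

To conclude, we have used the general solution of the two-qubit entanglement equation to obtain guarantees for all closed two-qubit systems. If $a^TJb\ne\det J$, some product state becomes maximally entangled in less than twice the controlled-$Z$ time, and the controlled-$Z$ time is asymptotically the worst case. Otherwise the largest entangling angle is determined within a factor of two by the best decoupling transformation. The spectral condition persists for quadratic invariants in every dimension. We have not determined the best constant in \Eq{eq:main}, which lies between $\pi$ and $2\pi$. It is also open whether a similar spectral condition governs a qubit coupled to an arbitrary finite environment.

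\end{document}
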